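\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
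\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Auslander--Reiten components for Lie superalgebras]
{Auslander--Reiten components for the Lie superalgebras
$\gl(m|n)$ and $\osp(p|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of the stable Auslander--Reiten quiver of every
block of atypicality at least two of finite-dimensional modules over
$\gl(m|n)$ and $\osp(p|2n)$. All its components are isomorphic to
$\Z A_\infty$. This is the analogue for Lie superalgebras of Erdmann's
theorem on wild blocks of finite groups. We also show that the simple
modules of such a block lie at the ends of their components, so that
$\rad P/\soc P$ is indecomposable for every indecomposable projective
module $P$ in the block.
\end{abstract}

\maketitle

\section*{Introduction}

The finite-dimensional modules of a classical Lie superalgebra, like
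the modular representations of a finite group, form a Frobenius
category in which the indecomposable objects usually cannot be listed.
What one can hope to describe is how they are linked by irreducible
maps, that is, the shape of the Auslander--Reiten quiver. For finite
groups, Webb \cite{We} showed that only a short list of shapes can
occur, and Erdmann \cite{Er} proved that every stable component of a
wild block has tree class $A_\infty$. Results in this direction were
obtained for infinitesimal group schemes by Farnsteiner \cite{Fa}, and
for finite-dimensional self-injective algebras by Kerner and Zacharia
\cite{KZ}.

For Lie superalgebras, Germoni \cite{G1, G2} described blocks of
atypicality one by quivers with relations, and showed that wild
behaviour occurs for $\mathfrak{sl}(m|n)$ when $m,n\ge 2$. The
characters of the simple and projective modules are known in every
atypicality \cite{Br, GS1, GS2}. To our knowledge, however, the shape
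of the components has remained unknown for blocks of atypicality at
least two. The results for finite-dimensional algebras do not apply to
these blocks. Such a block has infinitely many simple modules, its
projective modules are not detected by the support varieties of
relative cohomology \cite{BKN}, and we shall see that it contains no
periodic modules.

In this paper we solve the problem for $\gl(m|n)$ and $\osp(p|2n)$.
Theorem~\ref{main} states that every stable component of a block of
atypicality at least two is isomorphic to $\Z A_\infty$.
Section~\ref{sec:pre} collects the results that we quote. In
Section~\ref{sec:probes} we construct a substitute for periodic
modules, which we call probes, by applying translation functors to
certain short modules of atypicality one. The syzygies of a probe drift
off to infinity, and there we control them through the action of
translation functors on the Fock space of Euler characters. This way of
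computing with translation functors is due to Brundan \cite{Br}, and in
the orthosymplectic case to Cheng, Wang and Zhang \cite{CWZ} and Gruson
and Serganova \cite{GS2}.

The main theorem is proved in Section~\ref{sec:main}. We use probes to
define subadditive functions, as periodic modules are used in
\cite{Ok, ES}, and we adopt Erdmann's idea \cite{Er} of embedding the
kernel of an irreducible map into the module that defines such a
function. The new point is that the kernel is then forced to be a
probe, while in atypicality at least two a probe has too many
endomorphisms to be such a kernel.

In Section~\ref{sec:simple} we locate the simple modules in their
components, a question studied for finite groups by Kawata \cite{Ka}.
It follows that every almost split sequence in these blocks has at most
two indecomposable middle terms.

\section{Preliminaries}\label{sec:pre}

We fix notation and state the known results on which the proofs rely.
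``Almost all'' means all but finitely many.

\subsection{The category $\cF$}

Let $\fg$ be the complex Lie superalgebra $\gl(m|n)$, or $\osp(p|2n)$
with $p=2m$ or $2m+1$, and let $V$ be its natural module. Let
$\epsilon_1,\dots,\epsilon_m$, $\delta_1,\dots,\delta_n$ be the usual
orthogonal basis of the space of weights, with
$(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$, and let $\Lambda$ be
its $\Z$-span. We give $\epsilon_i$ parity $\bar0$ and $\delta_j$
parity $\bar1$. Let $\cF$ be the category of finite-dimensional weight
modules with weights in $\Lambda$, in which every weight space has the
parity of its weight. Morphisms are even. Every atypical block of
finite-dimensional $\fg_{\bar0}$-semisimple modules becomes a block of
$\cF$ after tensoring with a one-dimensional module, so we lose nothing
by working in $\cF$.

The category $\cF$ has enough projectives, projective and injective
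objects coincide, and the projective cover $P(L)$ of a simple module
$L$ has socle $L$ (see \cite{BKN, Se}). There is an exact contravariant
duality $X\mapsto X^\vee$ which fixes the simple modules and commutes
with tensor products. We write $\len X$ for the length of $X$.

Let $\rho$ be the Weyl vector. The \emph{coordinates} of
$\xi\in\Lambda+\rho$ are $a_i=(\xi,\epsilon_i)$ and
$b_j=(\xi,\delta_j)$. The \emph{core} of $\xi$ is the formal sum
\[
 [a_1]+\dots+[a_m]-[b_1]-\dots-[b_n],
\]
where $[x]=[-x]$ in the orthosymplectic case. The number of pairs of
terms that cancel is the \emph{atypicality}. The core of the simple
module of highest weight $\lambda$ is that of $\lambda+\rho$. It depends
only on the central character, so $\cF=\bigoplus_c\cF_c$, the sum being
over all cores. We denote the projections by $\pr_c$.

From now on we assume $m,n\ge2$, as is necessary for the existence of
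blocks of atypicality at least two. Put $\fg'=\gl(m-1|n-1)$ or
$\osp(p-2|2n-2)$ accordingly, and let $V'$ be its natural module. For an
odd element $e$ with $[e,e]=0$, put $\DS_eX=\ker e/\operatorname{im}e$.

\begin{theorem}[\cite{DS, GHSS, SV}]\label{ds}
\begin{enumerate}
\item If $e$ is an isotropic root vector, then $\DS_e$ is a tensor
functor from $\fg$-modules to $\fg'$-modules. It sends $V$ to $V'$,
annihilates projective modules and preserves cores.
\item If $X\in\cF$ is not projective, then $\DS_eX\ne0$ for some
isotropic root vector $e$.
\end{enumerate}
\end{theorem}

Part (2) is usually stated for an arbitrary non-zero $e$ with
$[e,e]=0$; see \cite[\S10]{GHSS} and \cite[\S5.5]{SV}. The elements
with $[e,e]=0$ and $\DS_eX\neq0$ form a closed cone, stable under the
maximal torus. If this cone is non-zero, it contains a root vector.

\subsection{Euler characters and translation functors}

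For $\xi\in\Lambda+\rho$ put
\[
 E(\xi)=
 \frac{\prod_{\alpha\in\Delta_{\bar1}^+}(e^{\alpha/2}+e^{-\alpha/2})}
      {\prod_{\alpha\in\Delta_{\bar0}^+}(e^{\alpha/2}-e^{-\alpha/2})}
 \sum_{w}\sgn(w)\,e^{w\xi},
\]
where $w$ runs over the Weyl group of $\fg_{\bar0}$. This is the
character of a virtual module with the same core as $\xi$, and
$E(w\xi)=\sgn(w)E(\xi)$. The span of the $E(\xi)$ is our Fock space.

\begin{theorem}[\cite{Br, GS2}]\label{bgg}
There are integers $a_{\xi L}$, indexed by the
$\fg_{\bar0}$-regular dominant $\xi\in\Lambda+\rho$ and the simple
modules $L\in\cF$, such that
\[
 E(\xi)=\sum_La_{\xi L}\ch L,\qquad
 \ch P(L)=\sum_\xi a_{\xi L}E(\xi),
\]
both sums being finite. If $L$ has atypicality $k$, then at least $2^k$
of the $a_{\xi L}$ are non-zero. In particular $[P(L):L]\ge2^k$.
\end{theorem}

By a \emph{translation functor} $T:\cF_c\to\cF_{c'}$ we mean any
composite of functors $\pr_{c''}(-\otimes U)$, where $U$ is $V$ or
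$V^*$ and $c''$ is a core. Such a functor is exact, preserves
projectives and commutes with $\vee$. It has a two-sided adjoint $T^*$
of the same form. Since $\ch U$ is invariant under the Weyl group,
$\pr_{c''}(-\otimes U)$ acts on the Fock space by
\begin{equation}\label{fock}
 E(\xi)\longmapsto\sum_\gamma E(\xi+\gamma),
\end{equation}
where $\gamma$ runs over those weights of $U$ for which $\xi+\gamma$ has
core $c''$. Note that adding $\gamma$ changes at most one coordinate,
and changes it by $\pm1$.

\subsection{Blocks of atypicality one}\label{sec:one}

We write $\sHom$ for morphisms modulo those factoring through a
projective module. The syzygies $\Omega^jX$, $j\in\Z$, are taken without
projective summands. The \emph{heart} of an indecomposable non-simple
projective module $P$ is $\rad P/\soc P$.

By \cite{G1, G2} and \cite[Theorem~2]{GS1} (see also \cite{Go}), the
simple modules of a block of atypicality one are the vertices of a graph
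$A_\infty^\infty$ or $D_\infty$, and the heart of $P(L)$ is the direct
sum of the neighbours of $L$. In the first case we number the simple
modules consecutively as $L_b$, $b\in\Z$. In the second case we let
$L_1$ be the direct sum of the two end vertices, and number the others
consecutively as $L_2,L_3,\dots$.

For $b\in\Z$, respectively $b\ge2$, let $K_b$ be the quotient of
$P(L_b)$ with top $L_b$ and radical $L_{b-1}$. Its dual $K_b^\vee$ has
top $L_{b-1}$ and radical $L_b$. Let $\cK$ be the set of all $K_b$ and
$K_b^\vee$. From the structure of the projectives we read off
\[
 \Omega K_b\cong K_{b+1},\qquad \Omega K_{b+1}^\vee\cong K_b^\vee,
 \qquad\text{and for } D_\infty \text{ also }\
 \Omega K_2^\vee\cong K_2 .
\]
Thus $\cK$ is closed under $\Omega^{\pm1}$, and every $\Omega$-orbit in
$\cK$ is infinite. Each simple module occurs in only finitely many
members of $\cK$, and almost all members have length two.

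We fix one such block. Choose a typical simple $\fg'$-module $L'$ with
integral weights, and let $\nu$ be its highest weight plus the Weyl
vector of $\fg'$. If $\fg=\osp(2m|2n)$, we require one of the
$\epsilon$-coordinates of $\nu$ to be zero. Let $c_0$ be the core of
$\nu$. Then $\cF_{c_0}$ is a block of $\fg$-modules of atypicality one,
and $\cK$ will always refer to this block.

Let $\nu_x$ be the weight for $\fg$ obtained from $\nu$ by adjoining an
$\epsilon$-coordinate and a $\delta$-coordinate, both equal to $x$.
Every element of $\Lambda+\rho$ with core $c_0$ is conjugate under the
Weyl group to some $\nu_x$. For $\osp(2m|2n)$ this uses the zero
coordinate, which absorbs an odd number of sign changes.

\subsection{The stable Auslander--Reiten quiver}\label{sec:ar}

Each block of $\cF$ is the category of finite-dimensional modules over a
locally bounded category, so it has almost split sequences \cite{BG}.
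For $Q$ projective, both $\Hom(\C,Q)$ and $\Hom(Q,\C)^*$ are the
multiplicity space of $P(\C)$ in $Q$. Taking $Q=X\otimes P^*$ gives a
natural isomorphism $\Hom(P,X)\cong\Hom(X,P)^*$ for $P$ projective.
Hence, as for symmetric algebras, the Auslander--Reiten translation is
$\tau=\Omega^2$, and
\begin{equation}\label{serre}
 \sHom(X,Y)\cong\sHom(Y,\Omega X)^* .
\end{equation}
The almost split sequences with a projective middle term are the
sequences
\begin{equation}\label{standard}
 0\to\rad P\to P\oplus(\rad P/\soc P)\to P/\soc P\to0 .
\end{equation}
An irreducible map is injective or surjective, and we shall need the
following property of its kernel \cite[\S V.5]{ARS}.

\begin{lemma}\label{irr}
Let $f:X\to Y$ be an irreducible surjection with kernel $U$. A map
$g:U\to Z$ which does not extend to $X$ is injective.
\end{lemma}

\begin{proof}
The map $f$ factors through the pushout $X\sqcup_UZ$. The second factor
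is not a split surjection, since $g$ does not extend. So the first
factor is injective, and hence so is $g$.
\end{proof}

The stable Auslander--Reiten quiver has the indecomposable
non-projective modules as vertices and the irreducible maps as arrows.
By Riedtmann's theorem \cite{Ri}, a connected component $\Theta$ is a
quotient of a translation quiver $\Z\Gamma$ by a group of automorphisms,
where $\Gamma$ is a valued tree called the \emph{tree class} of
$\Theta$. The valuation is symmetric, as we work over $\C$.

Let $h$ be a function from $\Theta$ to the non-negative integers,
extended additively to direct sums and by zero on projectives. It is
\emph{subadditive} if $h(M)\le h(\tau Y)+h(Y)$ for every almost split
sequence $0\to\tau Y\to M\to Y\to0$ with $Y\in\Theta$, and
\emph{additive} if equality always holds.

\begin{theorem}[\cite{HPR}; see {\cite[Chapter 4]{Be}}]\label{hpr}
Suppose that $\Theta$ carries a non-zero $\tau$-invariant subadditive
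function. Then $\Gamma$ is a finite Dynkin diagram, a Euclidean diagram,
$A_\infty$, $D_\infty$ or $A_\infty^\infty$. If the function is not
additive, then $\Gamma$ is a finite Dynkin diagram or $A_\infty$.
\end{theorem}

For $Z$ indecomposable and non-projective, put $h_Z(X)=\dim\sHom(X,Z)$.
Apply $\sHom(-,Z)$ to an almost split sequence as above. The defining
property of the sequence and of its shift by $\Omega^{-1}$ gives
\begin{equation}\label{mesh}
 h_Z(\tau Y)+h_Z(Y)-h_Z(M)=\delta_{Z,\tau Y}+\delta_{Z,\Omega Y},
\end{equation}
where $\delta$ is $1$ for isomorphic modules and $0$ otherwise. In
particular $h_Z$ is additive on $\Theta$ if
$Z\notin\Theta\cup\Omega\Theta$.

\section{Translation functors and probes}\label{sec:probes}

\subsection{Translation functors at infinity}

\begin{proposition}\label{far}
Let $T:\cF_{c_0}\to\cF_c$ be a translation functor. There is an integer
$N\ge0$ such that $T^*TK\cong K^{\oplus N}$ for almost all $K\in\cK$.
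\end{proposition}

\begin{proof}
Put $\Phi=T^*T$. By \eqref{fock}, $\Phi E(\nu_x)$ is a sum of terms
$E(\xi)$, one for each walk of a fixed length from $\nu_x$ whose
successive cores are those prescribed by $\Phi$. Let $|x|$ be large. The
first step that changes one of the two coordinates equal to $x$ would
produce a core involving $[x]$, and no prescribed core does so.
Therefore these two coordinates never change, and the set of walks does
not depend on $x$. Every walk ends at a weight with core $c_0$, so its
endpoint is $w\nu_x$ for an element $w$ of the Weyl group of
$\fg'_{\bar0}$ which does not depend on $x$. Summing the signs, we
obtain an integer $N$ with
\[
 \Phi E(\nu_x)=N\,E(\nu_x)\qquad\text{for } |x|\gg0 .
\]

By Theorem~\ref{bgg}, a given $E(\nu_x)$ occurs in only finitely many
$\ch P(L)$. Hence $\ch\Phi P(L)=N\ch P(L)$ for almost all simple
$L\in\cF_{c_0}$. The characters of the indecomposable projectives in
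$\cF_{c_0}$ are linearly independent, because the Cartan matrix
described in Section~\ref{sec:one} is positive definite on vectors of
finite support. So
\begin{equation}\label{phiP}
 \Phi P(L)\cong P(L)^{\oplus N}\qquad\text{for almost all } L .
\end{equation}

Since $\Phi$ is self-adjoint, $[\Phi S:L]=\dim\Hom(\Phi P(L),S)$ for
simple modules $S$ and $L$. The finitely many $\Phi P(L)$ not covered by
\eqref{phiP} have only finitely many simple quotients. It follows that
$\ch\Phi S=N\ch S$ for almost all $S$.

Now let $K\in\cK$, with injective hull $I$. For almost all $K$, we have
shown that $\Phi K$ is a submodule of $\Phi I\cong I^{\oplus N}$ with
character $N\ch K$. Moreover $K$ is the largest submodule of $I$ all of
whose composition factors occur in $K$. Hence $\Phi K$ is contained in
$K^{\oplus N}$, and the two are equal since they have the same length.
\end{proof}

\subsection{Probes}

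We call a module $W$ a \emph{probe} if it is an indecomposable
non-projective direct summand of $TK$, for some $K\in\cK$ and some
translation functor $T:\cF_{c_0}\to\cF_c$. We then write
$W_j=\Omega^jW$. This is a direct summand of $T(\Omega^jK)$. So the
class of probes is closed under $\Omega^{\pm1}$, and it is also closed
under $\vee$.

\begin{proposition}\label{probe}
Let $W\in\cF_c$ be a probe.
\begin{enumerate}
\item Each simple module is a composition factor of only finitely many
$W_j$.
\item For $|j|\gg0$, the module $W_j$ has simple socle and simple top.
\item There are an integer $w$ and a function
$\varphi:\cF_c\to\Z_{\ge0}$, additive on short exact sequences, such
that for $|j|\gg0$ we have $\varphi(W_j)=w$, and $\varphi(Y)<w$ for
every proper submodule $Y$ of $W_j$.
\item If $c$ has atypicality at least two, then $\dim\sEnd(W)\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
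Let $W$ be a summand of $TK$, and put $K^j=\Omega^jK$. For $L$ simple,
$[TK^j:L]=\dim\Hom(T^*P(L),K^j)$, which vanishes for $|j|\gg0$. This
proves (1).

Let $|j|\gg0$, and let $I$ be the injective hull of $K^j$. By
Proposition~\ref{far} and adjunction, the three spaces
\begin{align*}
 \Hom(TK^j,TI)&\cong\Hom(K^j,I)^{\oplus N},\\
 \End(TK^j)&\cong\End(K^j)^{\oplus N},\\
 \sEnd(TK^j)&\cong\sEnd(K^j)^{\oplus N}
\end{align*}
all have dimension $N$. Comparing the first two, we see that every map
$TK^j\to TI$ has image in $TK^j$. Write $TI=\bigoplus_iI_i$ with the
$I_i$ indecomposable. The projections onto the $I_i$ preserve $TK^j$, so
\[
 TK^j=\bigoplus_i\,(TK^j\cap I_i).
\]
Each non-zero summand has simple socle, hence is indecomposable.
Therefore $W_j$ is isomorphic to some $TK^j\cap I_i$. It has simple
socle, and $\Hom(W_j,I_i)=\End(W_j)$. Comparing the last two spaces
gives $\End(W_j)=\sEnd(W_j)\cong\sEnd(W)$. The same applies to the probe
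$W^\vee$. This proves (2), and shows that for $|j|\gg0$
\begin{equation}\label{mult}
 [W_j:\soc W_j]=\dim\sEnd(W)=[W_j:W_j/\rad W_j].
\end{equation}

For (3), put $\varphi(X)=\len T^*X$. For $|j|\gg0$, the module $T^*W_j$
is a summand of $(K^j)^{\oplus N}$, so it is a direct sum of copies of
$K^j$. The number of copies does not depend on $j$, since $T^*$ commutes
with $\Omega$ up to projective summands. As $\len K^j=2$, the value
$w=\varphi(W_j)$ does not depend on $j$ either. The top $S$ of $W_j$
satisfies $\Hom(K^j,T^*S)=\Hom(TK^j,S)\ne0$, so $\varphi(S)>0$. Thus
$\varphi(Y)\le\varphi(\rad W_j)<w$ for every proper submodule $Y$.

Finally, let $|j|\gg0$ and $L=\soc W_j$. There is an exact sequence
\[
 0\to W_j\to P(L)\to W_{j-1}\to0,
\]
so $L$ is also the top of $W_{j-1}$. By \eqref{mult},
$[P(L):L]=2\dim\sEnd(W)$. Now (4) follows from Theorem~\ref{bgg}.
\end{proof}

\begin{proposition}\label{detect}
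For every non-projective $X\in\cF_c$ there is a probe $W\in\cF_c$ with
$\sHom(X,W)\ne0$.
\end{proposition}

\begin{proof}
We first show that $T^*X$ is non-projective for some translation functor
$T:\cF_{c_0}\to\cF_c$. By Theorem~\ref{ds} there is an isotropic root
vector $e$ with $\DS_eX\ne0$. The typical module $L'$ is projective, so
$(L')^*\otimes\DS_eX$ is a non-zero injective $\fg'$-module. The module
$V'$ is a faithful representation of the general linear or special
orthosymplectic supergroup. Hence every simple $\fg'$-module with
integral weights is, up to parity, a subquotient of a tensor product of
copies of $V'$ and $(V')^*$. So there is such a tensor product $R'$ with
a non-zero map, even or odd, from $(R')^*$ to $(L')^*\otimes\DS_eX$.
Equivalently, $L'$ embeds in $\DS_eX\otimes R'$, up to parity.

Let $R$ be the corresponding tensor product of copies of $V$ and $V^*$.
By Theorem~\ref{ds}(1), $\DS_e\pr_{c_0}(X\otimes R)\ne0$, so
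$\pr_{c_0}(X\otimes R)$ is not projective. Decomposing according to the
core after each tensor factor, we write this module as a finite direct
sum of modules $T^*X$. One of them, say $X_0=T^*X$, is not projective.

Next we show that $\sHom(X_0,K)\ne0$ for some $K\in\cK$. Suppose not,
and put $H^i(Y)=\sHom(X_0,\Omega^{-i}Y)$. As $\cK$ is closed under
$\Omega^{\pm1}$, we have $H^i(K)=0$ for all $i$ and all $K\in\cK$. The
long exact sequences for $K_{b+1}^\vee$ and $K_{b+2}$ give
\[
 H^0(L_b)\cong H^1(L_{b+1})\cong H^0(L_{b+2})
\]
for all $b$. Since $H^0(L_b)=0$ for $b\gg0$, it vanishes for all $b$.
This is impossible, because a surjection from an indecomposable
non-projective summand of $X_0$ onto a simple module is non-zero in the
stable category.

Thus $\sHom(X,TK)\cong\sHom(X_0,K)\ne0$, and a suitable summand of $TK$
is the required probe.
\end{proof}

\begin{corollary}\label{aperiodic}
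If $X\in\cF$ is indecomposable and non-projective, then the modules
$\Omega^jX$, $j\in\Z$, are pairwise non-isomorphic, and at most one of
them is simple.
\end{corollary}

\begin{proof}
Choose a probe with $\sHom(X,W)\ne0$. If $\Omega^tX\cong X$ with
$t\ne0$, then $\sHom(X,W_{it})\ne0$ for all $i\in\Z$, contrary to
Proposition~\ref{probe}(1). If $L$ and $\Omega^tL$ are both simple, then
$\Omega^tL\cong(\Omega^tL)^\vee\cong\Omega^{-t}L$, and so $t=0$.
\end{proof}

For a probe $W$ and a module $X$ we define
\[
 d_W(X)=\sum_{j\in\Z}\dim\sHom(X,W_j).
\]
The sum is finite by Proposition~\ref{probe}(1), and
$d_W(\Omega X)=d_W(X)$. By \eqref{mesh}, $d_W$ is a $\tau$-invariant
subadditive function on every component $\Theta$. It is additive on
$\Theta$ if and only if no $W_j$ lies in $\Theta$. By \eqref{serre} we
also have
\begin{equation}\label{ddual}
 d_W(X^\vee)=d_{W^\vee}(X).
\end{equation}

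\section{The components of the Auslander--Reiten quiver}\label{sec:main}

\subsection{The shape of the components}

\begin{theorem}\label{main}
Let $\fg$ be $\gl(m|n)$ or $\osp(p|2n)$, and let $\cB$ be a block of
$\cF$ of atypicality at least two. Then every connected component of the
stable Auslander--Reiten quiver of $\cB$ is isomorphic to
$\Z A_\infty$.
\end{theorem}

\begin{proof}
Let $\Theta$ be a component, with tree class $\Gamma$. By
Proposition~\ref{detect} there is a probe $W$ such that $d_W$ is
non-zero on $\Theta$. So $\Gamma$ is one of the trees listed in
Theorem~\ref{hpr}. We exclude all of them except $A_\infty$.

(I) \emph{$\Gamma$ is a finite Dynkin diagram.} The Coxeter
transformation of $\Gamma$ has finite order and no non-zero fixed
vector. So the values of an additive function on $\Z\Gamma$ along a
$\tau$-orbit are periodic and sum to zero over a period. Hence a
non-negative additive function on $\Theta$ or on $\Omega\Theta$
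vanishes. By \eqref{mesh}, the set $\Theta\cup\Omega\Theta$ therefore
contains every indecomposable non-projective module which receives a
stably non-zero map from one of its members. In particular it contains
all the $W_j$, and then all their simple quotients. By
Proposition~\ref{probe}(1) these are infinitely many simple modules. But
$\Theta\cup\Omega\Theta$ consists of finitely many $\Omega$-orbits. This
contradicts Corollary~\ref{aperiodic}.

(II) \emph{$\Gamma$ is Euclidean.} By Theorem~\ref{hpr}, $d_W$ is
additive on $\Theta$. So no $W_j$ lies in $\Theta\cup\Omega\Theta$, and
every function $h_{W_j}$ is additive on $\Theta$. An additive function
on $\Z\Gamma$ is determined by its values on one copy of $\Gamma$, which
is a finite set. By Proposition~\ref{probe}(1), $h_{W_j}$ vanishes on
this set for $|j|\gg0$, and hence on all of $\Theta$. Since
$h_{W_j}(X)=h_{W_{j+2i}}(\tau^iX)$, every $h_{W_j}$ vanishes on
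$\Theta$. This contradicts the choice of $W$.

(III) \emph{$\Gamma$ is $A_\infty^\infty$ or $D_\infty$.} By
Theorem~\ref{hpr}, $d_Z$ is additive on $\Theta$ for every probe $Z$. A
non-negative additive function on $A_\infty^\infty$ is constant, and one
on $D_\infty$ is constant away from the two end vertices. So there is an
arrow $X\to Y$ in $\Theta$ with $d_Z(X)=d_Z(Y)$ for all probes $Z$.
Lemma~\ref{key} below shows that this is impossible.

Thus $\Gamma=A_\infty$. Every automorphism of $\Z A_\infty$ is a power
of $\tau$, and $\Theta$ has no periodic vertex by
Corollary~\ref{aperiodic}. Therefore $\Theta\cong\Z A_\infty$.
\end{proof}

\begin{remark}
Since $\gl(m|n)=\mathfrak{sl}(m|n)\oplus\C$ for $m\ne n$, the theorem
also holds for $\mathfrak{sl}(m|n)$ with $m\neq n$. The exceptional Lie
superalgebras have no blocks of atypicality greater than one. We make no
claim about $\mathfrak{sl}(n|n)$, $\mathfrak{psl}(n|n)$ or the strange
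Lie superalgebras.
\end{remark}

\subsection{A lemma on irreducible maps}

It remains to prove the statement used in case (III).

\begin{lemma}\label{key}
Let $f:X\to Y$ be an irreducible map between indecomposable
non-projective modules in a block of atypicality at least two. Then
$d_W(X)\ne d_W(Y)$ for some probe $W$.
\end{lemma}

\begin{proof}
Suppose that $d_W(X)=d_W(Y)$ for all probes $W$. Complete $f$ to a
triangle
\begin{equation}\label{triangle}
 U\longrightarrow X\stackrel{f}{\longrightarrow}Y
 \longrightarrow\Omega^{-1}U
\end{equation}
in the stable category, where $U\ne0$ has no projective summands. Put
$U_s=\Omega^sU$. For each $s\in\Z$, the stable map $\Omega^sf$ is
represented by an irreducible map $f_s:\Omega^sX\to\Omega^sY$. If $f_s$
is surjective, its kernel is $U_s$, since the indecomposable module
$\Omega^sX$ has no non-zero injective submodule.

\emph{Step 1. We may assume that $f_s$ and $f_{s-1}$ are both surjective
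for infinitely many $s$.} The following argument is taken from
\cite{GZ}. Suppose that $f_s$ is surjective and $U_s$ is not simple. By
Lemma~\ref{irr}, every map from $U_s$ to a simple module extends to
$\Omega^sX$. So the projective cover of $\Omega^sX$ is the direct sum of
those of $U_s$ and $\Omega^sY$, and $f_{s+1}$ is surjective by the
horseshoe lemma.

By Corollary~\ref{aperiodic}, $U_s$ is simple for at most one $s$. Hence
the maps $f_s$ with $s\gg0$ are all surjective or all injective. In the
second case we replace $f$ by $f^\vee$. This preserves our hypothesis by
\eqref{ddual}, and makes $f_s$ surjective for all $s\ll0$.

\emph{Step 2. The connecting maps.} By Proposition~\ref{detect} we can
choose a probe $W$ with $d_W(U)\ne0$. The triangle \eqref{triangle}
gives a long exact sequence
\[
 \sHom(Y,W_j)\to\sHom(X,W_j)\to\sHom(U,W_j)
 \stackrel{\partial_j}{\longrightarrow}\sHom(Y,W_{j-1}),
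\]
with only finitely many non-zero terms. Adding dimensions over all $j$,
we get
\[
 d_W(X)=d_W(Y)+d_W(U)-2\sum_j\operatorname{rank}\partial_j .
\]
Our hypothesis therefore yields
\begin{equation}\label{ranks}
 d_W(U)=2\sum_j\operatorname{rank}\partial_j .
\end{equation}
In particular some $\partial_j$ is non-zero.

\emph{Step 3. If $\partial_j\ne0$, then $U\cong W_j$ and $\partial_j$
has rank one.} Applying $\Omega^s$, we identify $\partial_j$ with the
connecting map on $\sHom(U_s,W_{j+s})$. If $f_s$ is surjective, this map
vanishes on the homomorphisms that extend to $\Omega^sX$. By
Lemma~\ref{irr} it then vanishes on all non-injective homomorphisms
$U_s\to W_{j+s}$.

Choose $s$ as in Step 1, with $|s|$ so large that
Proposition~\ref{probe}(2) and (3) apply to $W_{j+s}$ and $W_{j+s-1}$.
Since $\partial_j\neq0$, there are embeddings
\[
 U_s\hookrightarrow W_{j+s},\qquad U_{s-1}\hookrightarrow W_{j+s-1}.
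\]
As $W_{j+s}$ has simple socle, it has the same injective hull $I$ as
$U_s$. Consequently
\[
 \varphi(U_s)+\varphi(U_{s-1})=\varphi(I)
 =\varphi(W_{j+s})+\varphi(W_{j+s-1})=2w .
\]
Both terms on the left are at most $w$, so both are equal to $w$. By
Proposition~\ref{probe}(3), the embedding of $U_s$ in $W_{j+s}$ is an
isomorphism. Hence $U\cong W_j$. The non-injective maps
$U_s\to W_{j+s}$ now form the radical of a local algebra, which has
codimension one. So $\partial_j$ has rank one.

\emph{Step 4. The contradiction.} The $W_j$ are pairwise non-isomorphic,
so Step 3 shows that exactly one $\partial_j$ is non-zero. By
\eqref{ranks}, $d_W(W)=d_W(U)=2$. On the other hand, \eqref{serre} and
Proposition~\ref{probe}(4) give
\[
 d_W(W)\ge\dim\sHom(W,W)+\dim\sHom(W,\Omega W)=2\dim\sEnd(W)\ge4 .
 \qedhere
\]
\end{proof}

\section{The position of the simple modules}\label{sec:simple}

We draw $\Z A_\infty$ in the plane, with its $\tau$-orbits as horizontal
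rows, numbered $1,2,\dots$ starting from the end, and with all arrows
pointing to the right. The row of a module is its \emph{quasi-length}.
It is unchanged by $\Omega$ and by $\vee$. An almost split sequence with
end terms in row $r$ has one non-projective middle term in row $r+1$,
and one in row $r-1$ if $r\ge2$.

The next lemma is a version of Kawata's argument \cite{Ka}, shortened by
the use of the duality $\vee$.

\begin{lemma}\label{wing}
Let $L$ be a simple module of quasi-length $\ell\ge2$ in a component
$\Theta\cong\Z A_\infty$. Then $L$ is a direct summand of the heart of
$P(S)$ for a simple module $S$ of quasi-length $\ell-1$.
\end{lemma}

\begin{proof}
The duality $\vee$ fixes $L$ and reverses arrows. So it acts on $\Theta$
as the reflection in the vertical line through $L$. It maps every
sequence \eqref{standard} to itself. Hence an almost split sequence in
$\Theta$ with a projective middle term is centred on this line.

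Consider the almost split sequence with end terms in row $\ell-1$ which
has $L$ as a middle term. It has the form
\[
 0\to X\to L\oplus Z\oplus Q\to X^\vee\to0 ,
\]
where $Q$ is projective or zero, and $Z$ lies in row $\ell-2$, or is
zero if $\ell=2$. If $Q\ne0$, this is the sequence \eqref{standard} for
$Q=P(S)$, with $S$ simple. Then $X=\Omega S$ and we are done.

Suppose that $Q=0$. There is an irreducible map $X\to L$, so
$\len X\ge2$ and
\[
 \len Z=2\len X-1>\len X .
\]
In particular $\ell\ge3$. Put $A_{\ell-1}=X$ and $C_{\ell-2}=Z$. Moving
towards the end of $\Theta$ and to the left, we find almost split
sequences
\[
 0\to A_r\to A_{r+1}\oplus C_{r-1}\to C_r\to0
 \qquad(r=\ell-2,\dots,1),
\]
with $A_r$ and $C_r$ in row $r$, and $C_0=0$. They are centred to the
left of $L$, so they have no projective terms. Thus
$\len A_{r+1}-\len C_r=\len A_r-\len C_{r-1}$ for each $r$. This gives
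$\len X-\len Z=\len A_1>0$, a contradiction.
\end{proof}

\begin{theorem}\label{ends}
In a block of atypicality at least two, every simple module has
quasi-length one, and the heart of every indecomposable projective
module is indecomposable. Each stable component contains at most one
simple module.
\end{theorem}

\begin{proof}
Suppose that some simple module has quasi-length at least two. By
Theorem~\ref{main} and repeated use of Lemma~\ref{wing}, there are a
simple module $L$ of quasi-length two and a simple module $S$ of
quasi-length one such that $L$ is a summand of the heart of $P(S)$. As
$\rad P(S)=\Omega S$ lies in the first row, \eqref{standard} shows that
this heart is indecomposable, and so it equals $L$. Then $P(S)$ has
length three. But $[P(S):S]\ge4$ by Theorem~\ref{bgg}, a contradiction.

So every simple module $S$ lies in the first row of its component, and
so does $\Omega S$. By \eqref{standard}, the heart of $P(S)$ is
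indecomposable. Two simple modules in the same component lie in the same
$\tau$-orbit, so they are isomorphic by Corollary~\ref{aperiodic}.
\end{proof}

\begin{corollary}
In a block of atypicality at least two, the middle term of every almost
split sequence has at most two indecomposable direct summands.
\end{corollary}

\begin{proof}
Use Theorem~\ref{ends} for the sequences \eqref{standard}, and
Theorem~\ref{main} for all others.
\end{proof}

\begin{corollary}
For an atypical block $\cB$ of $\cF$ the following are equivalent.
\begin{enumerate}
\item The atypicality of $\cB$ is at least two.
\item Every stable component of $\cB$ is isomorphic to $\Z A_\infty$.
\item Every indecomposable projective module in $\cB$ has an
indecomposable heart.
\end{enumerate}
\end{corollary}

\begin{proof}
We have shown that (1) implies (2) and (3). Let $\cB$ have atypicality
one. Then (3) fails by Section~\ref{sec:one}. For the graph $D_\infty$,
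the heart of $P(L_2)$ has three summands, so (2) fails too. For the
graph $A_\infty^\infty$, suppose that (2) holds, and choose $L_b$ of
least quasi-length. The heart $L_{b-1}\oplus L_{b+1}$ of $P(L_b)$ has
two summands. One of them must have smaller quasi-length than
$\Omega L_b$, a contradiction.
\end{proof}

\begin{thebibliography}{GHSS}

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten and S.~Smal\o,
\emph{Representation theory of Artin algebras}, Cambridge University
Press, 1995.

\bibitem[Be]{Be} D.~Benson, \emph{Representations and cohomology I},
Cambridge University Press, 1991.

\bibitem[BKN]{BKN} B.~Boe, J.~Kujawa and D.~Nakano, \emph{Complexity and
module varieties for classical Lie superalgebras}, Int. Math. Res. Not.
(2011), 696--724.

\bibitem[BG]{BG} K.~Bongartz and P.~Gabriel, \emph{Covering spaces in
representation theory}, Invent. Math. \textbf{65} (1982), 331--378.

\bibitem[Br]{Br} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and
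character formulae for the Lie superalgebra $\gl(m|n)$}, J. Amer. Math.
Soc. \textbf{16} (2003), 185--231.

\bibitem[CWZ]{CWZ} S.-J.~Cheng, W.~Wang and R.B.~Zhang, \emph{A Fock
space approach to representation theory of $\osp(2|2n)$}, Transform.
Groups \textbf{12} (2007), 209--225.

\bibitem[DS]{DS} M.~Duflo and V.~Serganova, \emph{On associated variety
for Lie superalgebras}, arXiv:math/0507198.

\bibitem[Er]{Er} K.~Erdmann, \emph{On Auslander--Reiten components for
group algebras}, J. Pure Appl. Algebra \textbf{104} (1995), 149--160.

\bibitem[ES]{ES} K.~Erdmann and A.~Skowro\'nski, \emph{On
Auslander--Reiten components of blocks and self-injective biserial
algebras}, Trans. Amer. Math. Soc. \textbf{330} (1992), 165--189.

\bibitem[Fa]{Fa} R.~Farnsteiner, \emph{On the Auslander--Reiten quiver of
an infinitesimal group}, Nagoya Math. J. \textbf{160} (2000), 103--121.

\bibitem[G1]{G1} J.~Germoni, \emph{Indecomposable representations of
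special linear Lie superalgebras}, J. Algebra \textbf{209} (1998),
367--401.

\bibitem[G2]{G2} J.~Germoni, \emph{Indecomposable representations of
$\osp(3,2)$, $D(2,1;\alpha)$ and $G(3)$}, Bol. Acad. Nac. Cienc.
(C\'ordoba) \textbf{65} (2000), 147--163.

\bibitem[Go]{Go} M.~Gorelik, \emph{Bipartite extension graphs and the
Duflo--Serganova functor}, arXiv:2010.12817.

\bibitem[GHSS]{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova and A.~Sherman,
\emph{The Duflo--Serganova functor, vingt ans apr\`es},
arXiv:2203.00529.

\bibitem[GZ]{GZ} E.~Green and D.~Zacharia, \emph{On modules of finite
complexity over selfinjective Artin algebras}, Algebr. Represent. Theory
\textbf{14} (2011), 857--868.

\bibitem[GS1]{GS1} C.~Gruson and V.~Serganova, \emph{Cohomology of
generalized supergrassmannians and character formulae for basic
classical Lie superalgebras}, Proc. London Math. Soc. \textbf{101}
(2010), 852--892.

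\bibitem[GS2]{GS2} C.~Gruson and V.~Serganova,
\emph{Bernstein--Gelfand--Gelfand reciprocity and indecomposable
projective modules for classical algebraic supergroups}, Mosc. Math. J.
\textbf{13} (2013), 281--313.

\bibitem[HPR]{HPR} D.~Happel, U.~Preiser and C.M.~Ringel, \emph{Vinberg's
characterization of Dynkin diagrams using subadditive functions with
application to DTr-periodic modules}, Lecture Notes in Math.
\textbf{832}, Springer, 1980, 280--294.

\bibitem[Ka]{Ka} S.~Kawata, \emph{On Auslander--Reiten components and
simple modules for finite group algebras}, Osaka J. Math. \textbf{34}
(1997), 681--688.

\bibitem[KZ]{KZ} O.~Kerner and D.~Zacharia, \emph{Auslander--Reiten
theory for modules of finite complexity over self-injective algebras},
Bull. London Math. Soc. \textbf{43} (2011), 44--56.

\bibitem[Ok]{Ok} T.~Okuyama, \emph{On the Auslander--Reiten quiver of a
finite group}, J. Algebra \textbf{110} (1987), 425--430.

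\bibitem[Ri]{Ri} C.~Riedtmann, \emph{Algebren, Darstellungsk\"ocher,
\"Uberlagerungen und zur\"uck}, Comment. Math. Helv. \textbf{55} (1980),
199--224.

\bibitem[Se]{Se} V.~Serganova, \emph{Quasireductive supergroups},
Contemp. Math. \textbf{544} (2011), 141--159.

\bibitem[SV]{SV} V.~Serganova and D.~Vaintrob, \emph{Localization for CS
manifolds and volume of homogeneous superspaces}, arXiv:2212.07503.

\bibitem[We]{We} P.~Webb, \emph{The Auslander--Reiten quiver of a finite
group}, Math. Z. \textbf{179} (1982), 97--121.

\end{thebibliography}
\end{document}
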